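\documentclass[10pt]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\dpred}{\mathit{dpred}}
\newcommand{\eps}{\varepsilon}
\renewenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$\parfillskip=0pt\endtrivlist}

\begin{document}

\title{Simpler Data Structures for Approximate Orthogonal Range Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give simpler proofs of Nekrich's theorems on estimating the number $k$ of points in an orthogonal range with error $k^{\rho}$. In the dynamic one-dimensional case, a single B-tree with occasionally recomputed prefix sums gives error $k^{1/c}$, for any constant $c$, in linear space and in the time of a predecessor search. In two and three dimensions, the counting is done by sorting a list and keeping every $s$-th entry. On a grid of side $n$, the query time is $O(\rho^{-1}\log\log n)$ in 2-D and $O((\log\log n)^2+\rho^{-2}\log\log n)$ in 3-D, with $\rho$ chosen at query time. All bounds are at least as good as the original ones.
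\end{abstract}

\section{Introduction}
An orthogonal range counting query asks for the number $k$ of points of an $n$-point set $P$ that lie in an axis-parallel box. An answer $k'$ has \emph{error} $|k'-k|$. Error $\eps k$ can be achieved in constant time for a static set in one dimension~\cite{ABR01}, and in $O(\log\log n)$ time on a planar grid~\cite{CW16}. Nekrich~\cite{N09} showed that the much smaller error $k^{\rho}$, $0<\rho<1$, also admits very fast queries. We reprove his three main results, Theorems 1, 5 and 6 of~\cite{N09}, without using any lemma of that paper.
\\
{\bf Dynamic Counting in 1-D.}
Let $U\geq n$ be the size of the universe, and let $\dpred(n,U)=\min(\sqrt{\log n/\log\log n},\ \log\log U\cdot\log\log n)$.
\begin{itemize}
\item For any constant $c>1$, error $k^{1/c}$ is achieved deterministically in linear space and $O(\dpred(n,U))$ query time. The amortized time is $O(\dpred(n,U))$ for an insertion and $O(\log\log n)$ for a deletion.
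\end{itemize}
The proof in~\cite{N09} maintains a weight-balanced exponential tree~\cite{A96,AT07} with a quadratic table of approximate counts in each node. It needs a second structure for short ranges, because its error bound grows with the height of the tree. We keep the idea of storing outdated counts in a tree of large degree, but use one B-tree that is balanced by degrees alone. No subtree is ever rebuilt, and the tables are plain prefix sums. The errors form a geometric series, so short ranges need no separate treatment. Periodic recomputation of prefix sums goes back at least to Dietz~\cite{D89}, and the rebalancing argument is that of Huddleston and Mehlhorn~\cite{HM82}. The proof is in section~\ref{sec:1d}.
\\
{\bf Static Counting in 2-D and 3-D.}
Here coordinates are at most $n$, and $\rho$ is part of the query.
\begin{itemize}
\item In 2-D, error $k^{\rho}$ is achieved in $O(\rho^{-1}\log\log n)$ time. The space is $O(n\log^2 n)$ for dominance ranges and $O(n\log^4 n)$ for arbitrary boxes.
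\item In 3-D, error $k^{\rho}$ is achieved in $O((\log\log n)^2+\rho^{-2}\log\log n)$ time. The space is $O(n\log^4 n)$ for dominance ranges and $O(n\log^7 n)$ for arbitrary boxes.
\end{itemize}
These are the bounds of~\cite{N09}, except that the 3-D query time there is $O((\log\log n)^3+\rho^{-\gamma}\log\log n)$ with $\gamma=\log 3/\log\frac32>2.7$. For coordinates up to $U$, a reduction to ranks by predecessor search~\cite{W83,AT07} adds $O(\min(\log\log U,\sqrt{\log n/\log\log n}))$ to the query time.

As in~\cite{N09}, we first confine the query to a small subset of $P$ and then count with an error that depends on the size of that subset. Both steps become simpler. We only need $k$ up to squaring, so we can try $O(\log\log n)$ subset sizes one after another. In the plane each trial is one comparison; this replaces the staircase boundaries and the structure that searches among them. The recursive grids of~\cite{N09}, four variants in all, are replaced by one lemma without recursion. Section~\ref{sec:23d} gives the proof, and section~\ref{sec:space} obtains the space bounds for fixed $\rho$ by discarding part of the same structure.

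The ingredients have precedents. Doubly exponential sequences of shallow cuttings are used by Chan and Wilkinson~\cite{CW16}, and together with additive-error counting by Nekrich and Rahul~\cite{NR26}. Our planar subsets are a crude form of the boundaries of Vengroff and Vitter~\cite{VV96}. The decomposition by digits is a range tree of large degree~\cite{BM80}, and Wei and Yi~\cite{WY13} keep only quantiles in a binary range tree to obtain error $\eps n$.

We work in the word RAM, and logarithms are binary. We do not treat the dynamic extension to higher dimensions that is outlined in~\cite{N09}. The abstract of~\cite{N09} also mentions constant update time; its Theorem~1 does not assert this, and neither do we.

\section{Dynamic Counting in One Dimension}
\label{sec:1d}
We use one outside result. Andersson and Thorup~\cite{AT07} give a deterministic linear space structure that finds predecessors and successors in $O(\dpred(n,U))$ time, and inserts or deletes a key in $O(1)$ time once its position is known.

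\begin{theorem}\label{thm:1d}
Let $c>1$ be a constant. A set of $n$ integers can be maintained deterministically in $O(n)$ space so that interval counting queries are answered with error at most $k^{1/c}$ in $O(\dpred(n,U))$ time. Insertions take $O(\dpred(n,U))$ and deletions take $O(\log\log n)$ amortized time.
\end{theorem}
\begin{proof}
By rounding up, we may assume that $c\geq 2$ is an integer. Set $W_0=1$ and, for $j\geq0$,
\[
E_j=W_j^{1/c},\qquad D_j=\text{the least power of $2^c$ exceeding $E_j$},\qquad W_{j+1}=D_jW_j .
\]
Then $E_j<D_j\leq 2^cE_j$, $\ E_{j+1}\geq 2E_j$, and $W_{j+1}>W_j^{1+1/c}$.

\emph{The tree.}
The points, in sorted order, are the leaves of a B-tree and form its level $0$. A node on level $j+1$ has at most $5D_j$ children, and at least $D_j$ unless it is the root. A root above level $1$ has at least two children. Hence a non-root node on level $j$ has at least $W_j$ leaves, the height is $O(\log\log n)$, and there are $O(n)$ nodes. The points are also kept in the predecessor structure, with pointers to their leaves.

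Every node stores its exact \emph{weight}, the number of leaves below it. A node $v$ on level $j+1$ also has a table of prefix sums of its children's weights. The entries are kept in the linked list of children, so the space is $O(n)$. We \emph{refresh} the table, in $O(D_j)$ time, whenever the list of children changes or more than $E_j/4$ updates have occurred below $v$ since the last refresh. Therefore:
\begin{quote}
$(*)$ For a run of consecutive siblings on level $j$, the difference of two table entries gives the total weight with error at most $E_j/4$.
\end{quote}

\emph{Queries.}
Find the first and the last point in the query interval; if there are fewer than two points, we are done. Otherwise climb from the two leaves to their lowest common ancestor. The leaves strictly between them are partitioned among runs of siblings hanging off the two paths, at most two runs per level. Return $2$ plus the estimates $(*)$ for the nonempty runs.

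If all runs are empty, the answer is exact. Otherwise let $j$ be the highest level with a nonempty run. Then $k\geq W_j$, and the error is at most
\[
2\,(E_0+\dots+E_j)/4\ \leq\ E_j\ =\ W_j^{1/c}\ \leq\ k^{1/c}.
\]
The time is $O(\dpred(n,U)+\log\log n)=O(\dpred(n,U))$.

\emph{Updates.}
An insertion finds its position by a predecessor search, and a deletion is given a pointer to its point.\footnote{Deletion by key has the same amortized bound: an insertion that raises the size to $n$ prepays the search of the next deletion from a set of size $n$.} Add or remove the leaf, and adjust the weights and update counters of its ancestors. A refresh caused by a counter costs $O(D_j)=O(E_j)$ and follows more than $E_j/4$ updates below that node. So far the amortized cost is $O(1)$ per level.

Degrees are \emph{repaired} bottom-up in the usual way. A node on level $j+1$ with too few children is fused with an adjacent sibling. A node with too many children, or a fused node with more than $4D_j$, is split in halves. A split root gets a new parent, and a root above level $1$ with one child is discarded.

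Thus every node on level $j+1$ is created with between $2D_j-1$ and $4D_j$ children, or as a root with at most two. Its degree must change $D_j$ times before it triggers a repair. Starting from the empty set, let $R_0$ be the number of updates, and $R_j$ the number of repairs on level $j\geq1$. An event counted by $R_j$ changes the degree of only one node on level $j+1$, by at most one. Hence $R_{j+1}\leq R_j/D_j$, and so $R_j\leq R_0/W_j$. Such an event costs $O(D_j)$, including the refreshes of the new nodes and their parent. Since $D_j/W_j\leq 2^c/E_j\leq 2^{c-j}$, the total cost is $O(\sum_j R_jD_j)=O(R_0)$.
\end{proof}

\section{Static Counting in Two and Three Dimensions}
\label{sec:23d}
Let $d\in\{2,3\}$. A point $q$ \emph{dominates} $p$ if $p_i\leq q_i$ for all $i$, and a dominance query counts the points dominated by $q$. We use the following results. The last two are needed only for $d=3$, where~\cite{N09} also relies on shallow cuttings and point location.
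\begin{itemize}
\item[(A)] A sorted list of $m$ integers of $O(\log n)$ bits can be stored in $O(m)$ space so that the number of entries not exceeding a given value is found in $O(\log\log n)$ time~\cite{W83}.
\item[(B)] There is a constant $\beta\geq1$ with the following property. For $N$ points in 3-D and an integer $1\leq\tau\leq N$, there are $O(N/\tau)$ orthants $(-\infty,x]\times(-\infty,y]\times(-\infty,z]$, each containing at most $\beta\tau$ of the points, whose union contains every $q$ that dominates at most $\tau$ of the points~\cite{A08}.
\item[(C)] Point location in a planar subdivision with axis-parallel edges and integer coordinates $O(n)$ takes linear space and $O(\log\log n)$ time~\cite{C13}.
\end{itemize}

We build a dominance structure for an arbitrary set $P$ of $N\leq n$ points with coordinates at most $n$. By (A), at a cost of $O(N)$ space and $O(\log\log n)$ query time, we may replace coordinates by ranks, breaking ties arbitrarily. So in each dimension the coordinates of the points are $1,\dots,N$, and $q\in\{0,\dots,N\}^d$. Put $\alpha=2\beta$.

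\begin{lemma}\label{lem:cells}
For every power of two $t\geq\alpha$ there are $O(1+N/t)$ subsets of $P$, called cells, each with fewer than $t$ points, and a structure of size $O(1+N/t)$ that does the following. Given $q$, it either returns a cell containing all $k$ points dominated by $q$, or fails. It fails only if $t\leq N$ and $k\geq t/\alpha$. It takes $O(1)$ time for $d=2$ and $O(\log\log n)$ time for $d=3$.
\end{lemma}
\begin{proof}
If $t>N$, the only cell is $P$. Assume $t\leq N$.

For $d=2$, put $u=t/2$. For $0\leq g\leq N/u$, let $A_g$ consist of the $u$ lowest points with $p_1\leq gu$, where $A_0=\emptyset$. The $g$-th cell is $A_g$ together with the points that have $gu<p_1<(g+1)u$. Given $q$, take $g=\lfloor q_1/u\rfloor$. If $g\geq 1$ and the highest point of $A_g$ is not above $q$, then $k\geq u$ and we fail. Otherwise the $g$-th cell contains every point dominated by $q$.

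For $d=3$, the cells are the point sets of the orthants in (B) for $\tau=\lfloor t/\alpha\rfloor$. We return a cell whose orthant contains $q$; if there is none, then $k>t/\alpha$ and we fail. To find it, order the orthants by decreasing $z$. Label each point of the $xy$-plane with the first orthant whose projection covers it. It suffices to test the orthant that labels $(q_1,q_2)$. Drawn in this order, each projection adds at most one horizontal and one vertical segment, namely the part of its boundary outside the earlier projections. So the labels form a subdivision of size $O(N/t)$, and (C) applies.
\end{proof}

To \emph{thin} a sorted list by a factor $s$, keep the entries in positions $s,2s,\dots$ and store them by (A). If $r$ entries of the full list do not exceed a given value, the thinned list yields $s\lfloor r/s\rfloor$. It therefore counts the entries in any interval with error at most $s-1$.

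\begin{lemma}\label{lem:thin}
Let $\delta>0$ be a constant, $b\geq2$ a power of two, and $L\geq 1$ an integer with $b^L=n^{O(1)}$. A set $S\subseteq P$ of $m<b^L$ points can be stored in $O(1+mL^{2d-2}/b)$ space so that a dominance query on $S$ is answered by an integer with error at most $\delta b^d$ in $O(L^{d-1}\log\log n)$ time.
\end{lemma}
\begin{proof}
In each of the first $d-1$ dimensions, give the points of $S$ the ranks $0,\dots,m-1$, written with $L$ digits in base $b$. For $0\leq a<b^L$, the numbers smaller than $a$ form $L$ disjoint \emph{blocks}, possibly empty. The $i$-th block consists of the numbers that agree with $a$ in the first $i-1$ digits and have a smaller $i$-th digit. We name it by $i$ and the first $i$ digits of $a$. Over all $a$, a given number lies in fewer than $bL$ blocks.

For each $p\in S$ and each choice of blocks $B_1,\dots,B_{d-1}$ containing its respective ranks, write down the entry $(B_1,\dots,B_{d-1},p_d)$. This gives at most $m(bL)^{d-1}$ entries of $O(\log n)$ bits, which we sort lexicographically. We store this list, and the sorted coordinates of $S$ in the first $d-1$ dimensions, all thinned by
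\[
s=\lceil \delta b^d/(3L^{d-1})\rceil .
\]
The space is $O(1+m(bL)^{d-1}/s)=O(1+mL^{2d-2}/b)$.

Given $q$, the coordinate lists yield, for each $i<d$, the number of points with $p_i\leq q_i$ rounded down to a multiple $a_i$ of $s$. Replace the condition $p_i\leq q_i$ by the condition that the $i$-th rank of $p$ is less than $a_i$. This loses at most $s-1$ points for each $i$. Splitting each new condition into $L$ blocks expresses the remaining count as a sum of $L^{d-1}$ terms. Each term is the number of entries between $(B_1,\dots,B_{d-1},0)$ and $(B_1,\dots,B_{d-1},q_d)$, and we estimate it from the thinned list. The total error is at most $(d-1+L^{d-1})(s-1)\leq 3L^{d-1}(s-1)<\delta b^d$.
\end{proof}

\begin{theorem}\label{thm:static}
Let $d\in\{2,3\}$. A set of $n$ points on a $d$-dimensional grid of side $n$ can be stored so that, given a query range and any $0<\rho<1$, the number $k$ of points in the range is estimated with error at most $k^{\rho}$ in time
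\[
O\big((\log\log n)^{d-1}+\rho^{1-d}\log\log n\big).
\]
The space is $O(n\log^{2d-2}n)$ for dominance ranges and $O(n\log^{3d-2}n)$ for arbitrary boxes.
\end{theorem}
\begin{proof}
We answer dominance queries on $N\leq n$ points with error at most $k^\rho/8$ in $O(N\log^{2d-2}n)$ space. The bound for boxes then follows by the standard reduction in Appendix~A.

The \emph{scales} are the numbers $t=2^{2^j}\geq\alpha$, up to the first one that exceeds $N$. Apply Lemma~\ref{lem:cells} at every scale. Store every cell by Lemma~\ref{lem:thin}, once for each $L=1,2,4,\dots,\log t$, with $b=t^{1/L}$ and $\delta=1/(8\alpha)$. The cells of one scale have total size $O(N)$, so a pair $(t,L)$ needs space
\begin{equation}\label{eq:space}
O\big(1+NL^{2d-2}/t^{1/L}\big).
\end{equation}
This is $O(NL^{2d-2})$. Summing geometric series over $L$ and then over $\log t$ gives $O(N\log^{2d-2}n)$.

Given $q$, try the scales in increasing order until one of them, say $t$, returns a cell. This takes $O((\log\log n)^{d-1})$ time. Let $L_\rho$ be the least power of two that is at least $6/\rho$.

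If $t$ is the first scale or $\log t\leq L_\rho$, query the cell with $L=\log t$. Then $b=2$ and the error is at most $8\delta<1$, so the answer is exact. Otherwise query it with $L=L_\rho$. The scale $\sqrt t$ has failed, so $\sqrt t\leq\alpha k$, and the error is at most
\[
\delta\, t^{3/L_\rho}\ \leq\ \delta\, t^{\rho/2}\ \leq\ \delta\,(\alpha k)^{\rho}\ \leq\ k^{\rho}/8 .
\]
In both cases $L=O(1/\rho)$, which gives the query time.
\end{proof}

If (C) is replaced by the older $O((\log\log n)^2)$-time structure of~\cite{BKS95}, the first term of the 3-D bound becomes $(\log\log n)^3$, as in~\cite{N09}. The improved dependence on $\rho$ comes from Lemma~\ref{lem:thin}.

\subsection{Less Space for a Fixed Exponent}
\label{sec:space}
The same construction gives Theorems 7 and 8 of~\cite{N09}.

\begin{theorem}\label{thm:fixed}
If $\rho$ is a constant known in advance, the space in Theorem~\ref{thm:static} can be reduced to $O(n)$ for dominance ranges and $O(n\log^d n)$ for arbitrary boxes.
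\end{theorem}
\begin{proof}
Queries now use only one value of $L$ at each scale, and we discard the others. There are $O(1)$ scales that use $L=\log t$, and each takes $O(N)$ space. By~(\ref{eq:space}), the remaining scales take $\sum_t O(1+N/t^{1/L_\rho})=O(N)$ space. Appendix~A adds a factor $O(\log^d n)$ for boxes.
\end{proof}

\section*{Appendix A. From Dominance Ranges to Boxes}
This is the reduction used in~\cite{N09}, where it is credited to~\cite{CG86,SR95}. A \emph{dyadic box} is a product of $d$ intervals of the form $[i2^j,(i+1)2^j)$ with $0\leq j\leq\lceil\log(n+1)\rceil$. For each dyadic box that contains a point, we store $2^d$ dominance structures on its points, one for each orientation of the axes. A perfect hash table~\cite{FKS84} gives access to them in constant time. Each point lies in $O(\log^d n)$ dyadic boxes, so the space grows by this factor.

Consider a side $[a,a']$ of the query box. If $a=a'$, it is itself a dyadic interval. Otherwise, the highest bit in which $a$ and $a'$ differ splits it into a suffix of one dyadic interval and a prefix of the next. Binary search finds this bit in $O(\log\log n)$ time. The query thus splits into at most $2^d\leq 8$ disjoint parts, each a dominance query within one dyadic box. Each part contains at most $k$ points and is estimated with error at most $k^\rho/8$. The sum of the estimates has error at most $k^\rho$.

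\end{document}
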